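# A short proof of the description of cocliques of maximal size in the prime graph of a finite simple group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasil'ev and Vdovin determined the cocliques of maximal size in the prime graphs of all finite simple groups. We give a short proof of their theorem which uses neither their adjacency criterion nor the lists of maximal tori of exceptional groups. We also correct the answer for $M_{23}$ and ${}^2D_6(q)$.

For a finite group $G$, write $\pi(G)$ for the set of primes dividing $|G|$. The *prime graph* $GK(G)$ has vertex set $\pi(G)$, and distinct primes $r,s$ are *adjacent* when $G$ has an element of order $rs$. A *coclique* is a set of pairwise non-adjacent vertices, and $t(G)$ is the largest size of a coclique.

The cocliques of size $t(G)$ were found for all nonabelian simple groups by Vasil'ev and Vdovin [2]. Their proof rests on a complete adjacency criterion, developed in [1, Sections 2–4] and [2, Section 2]. The criterion treats odd primes, the characteristic and the prime $2$ separately, and for exceptional groups it is obtained by inspecting all maximal tori. The later papers [3, 4] take these results as input. Our aim is to prove the theorem directly.

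**Theorem.** *Let $G$ be a finite nonabelian simple group, and let $\Theta(G)$, $\Theta'(G)$ be the families of sets given in Proposition 1.2 and Tables 1–4. The cocliques of maximal size in $GK(G)$ are exactly the sets $\theta\cup\theta'$ with $\theta\in\Theta(G)$ and $\theta'\in\Theta'(G)$, or the members of $\Theta(G)$ if $\Theta'(G)=\varnothing$. Their size $t(G)$ is as indicated there.*

The answer is that of [2], except for $M_{23}$ and ${}^2D_6(q)$, where the tables of [2] need correction (Section 4).

We divide the graph into a clique and several mutually non-adjacent cliques. This idea is already present in [2], and it is the subject of [3]. In both papers the division is deduced from the adjacency criterion. Here we construct it directly and determine only the edges that affect the answer. For classical groups, one centralizer order handles all primes at once. For exceptional groups, a long root subgroup $SL_2(q)$ supplies most of the edges we need, and a short lemma on Weyl groups replaces the lists of tori. Centralizers and commuting subgroups were used in [1, Section 3] for adjacency with the characteristic. The substitution $q\mapsto-q$ for unitary groups follows [4].

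## 1. Alternating and sporadic groups

A vertex, or a set of vertices, is *joined* to a set $Y$ if all possible edges between it and $Y$ are present. A *splitting* of a graph is a partition of its vertices into a clique $K$, possibly empty, and nonempty cliques called *blocks*, with no edges between different blocks. A *transversal* consists of one vertex from each block. A vertex of $K$ is

- *free* if it has no neighbours outside $K$;
- a *substitute* for a block $B$ if its set of neighbours outside $K$ is $B$;
- *heavy* if it is joined to at least two blocks.

**Lemma 1.1.** *Consider a graph with a splitting.*

*(a) Suppose that $K$ has free vertices and that each of its other vertices is joined to a block. Then the cocliques of maximal size are the transversals with one free vertex added.*

*(b) Suppose that each vertex of $K$ is heavy or a substitute. Then the cocliques of maximal size are the transversals and the sets obtained from a transversal by replacing one vertex with a substitute for its block.*

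*Proof.* Transversals are cocliques. A coclique has at most one vertex in $K$ and at most one in each block. If it contains $v\in K$, it misses every block joined to $v$. Both assertions follow. ∎

Thus in each case it suffices to give a splitting and to name the free vertices or the substitutes. The family $\Theta(G)$ records the primes, or classes of primes, represented in all the resulting cocliques, and $\Theta'(G)$ records the remaining choices.

Let $n\ge5$. Put $e(2)=4$, and $e(r)=r$ for odd primes $r$. Let $\tau(n)$ be the set of primes with $n/2\le e(r)\le n$, and let $s_n<s'_n$ be its two least elements. (They exist by inspection for $n\le10$, and by Ramanujan's form of Bertrand's postulate for $n\ge11$.) Among the primes with $e(r)<n/2$, let $\tau'(n)$ consist of those with $e(r)+e(s_n)>n$, and $\tau''(n)$ of those with $e(r)+e(s'_n)>n$.

**Proposition 1.2.** *The Theorem holds for $G=\mathrm{Alt}_n$ with $\Theta(G)=\{\theta\}$, where:*

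1. *if $\tau'(n)=\tau''(n)=\varnothing$, then $\theta=\tau(n)$ and $\Theta'(G)=\varnothing$;*
2. *if $\tau'(n)=\varnothing\ne\tau''(n)$, then $\theta=\tau(n)\setminus\{s_n\}$ and $\Theta'(G)$ consists of the one-element subsets of $\tau''(n)\cup\{s_n\}$;*
3. *if $|\tau'(n)|=1$, then $\theta=\tau(n)\cup\tau'(n)$ and $\Theta'(G)=\varnothing$;*
4. *if $|\tau'(n)|\ge2$, then $\theta=\tau(n)$ and $\Theta'(G)$ consists of the one-element subsets of $\tau'(n)$.*

*Proof.* The least number of points moved by an even permutation of order $rs$ is $e(r)+e(s)$. Hence the elements of $\tau(n)$ are one-element blocks of a splitting, with $K=\{r: e(r)<n/2\}$. If $K\neq\varnothing$, then $3\notin\tau(n)$, so $e$ is increasing on $\tau(n)$. The free primes therefore form $\tau'(n)$. If there are none, the primes of $\tau''(n)$ are substitutes for $\{s_n\}$ and the other primes of $K$ are heavy. ∎

**Proposition 1.3.** *The Theorem holds for the sporadic groups and the Tits group, with the data in Table 1.*

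*Proof.* Take $K=\{2,3\}$ for $M_{11},M_{12},M_{22},M_{23}$ and ${}^2F_4(2)'$, take $K=\{2,3,5,7\}$ for the Monster $F_1$, and take $K=\{2,3,5\}$ otherwise. The element orders in [6] show that $K$ is a clique and that its complement is a coclique. The second column of Table 1 lists the orders $rs$ with $r\in K$ and $s\notin K$. Apply Lemma 1.1. ∎

In all tables, one-element sets are written without braces.

**Table 1. Sporadic groups and the Tits group**

| $G$ | Edges leaving $K$ | $t(G)$ | $\Theta(G)$ | $\Theta'(G)$ |
|---|---|---|---|---|
| $M_{11}$ | none | 3 | {5,11} | 2, 3 |
| $M_{12}$ | 10 | 3 | {3,5,11} | ∅ |
| $M_{22}$ | none | 4 | {5,7,11} | 2, 3 |
| $M_{23}$ | 14, 15 | 4 | {11,23} | {2,5}, {3,7}, {5,7} |
| $M_{24}$ | 14, 21 | 4 | {5,7,11,23} | ∅ |
| $J_1$ | none | 4 | {7,11,19} | 2, 3, 5 |
| $J_2$ | none | 2 | 7 | 2, 3, 5 |
| $J_3$ | none | 3 | {17,19} | 2, 3, 5 |
| $J_4$ | 14, 21, 22, 33, 35 | 7 | {11,23,29,31,37,43} | 5, 7 |
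| $Ru$ | 14, 26 | 4 | {7,13,29} | 3, 5 |
| $He$ | 14, 21 | 3 | {5,7,17} | ∅ |
| $McL$ | 14 | 3 | {7,11} | 3, 5 |
| $HN$ | 14, 21, 22, 35 | 3 | {11,19} | 3, 5, 7 |
| $HS$ | none | 3 | {7,11} | 2, 3, 5 |
| $Suz$ | 14, 21 | 4 | {5,7,11,13} | ∅ |
| $Co_1$ | 14, 21, 22, 26, 33, 35, 39 | 4 | {11,13,23} | 5, 7 |
| $Co_2$ | 14 | 4 | {7,11,23} | 3, 5 |
| $Co_3$ | 14, 21, 22 | 4 | {5,7,11,23} | ∅ |
| $Fi_{22}$ | 14, 21, 22 | 4 | {5,7,11,13} | ∅ |
| $Fi_{23}$ | 14, 21, 22, 26, 35, 39 | 5 | {11,13,17,23} | 5, 7 |
| $Fi'_{24}$ | 14, 21, 22, 26, 33, 35, 39 | 6 | {11,13,17,23,29} | 5, 7 |
| $O'N$ | 14 | 5 | {7,11,19,31} | 3, 5 |
| $Ly$ | 14, 21, 22, 33 | 6 | {5,7,11,31,37,67} | ∅ |
| $F_1$ | 22, 26, 33, 34, 38, 39, 46, 51, 55, 57, 62, 69, 87, 93, 94, 95, 119 | 11 | {11,13,19,23,29,31,41,47,59,71} | 7, 17 |
| $F_2$ | 14, 21, 22, 26, 33, 34, 35, 38, 39, 46, 55 | 8 | {7,11,13,17,19,23,31,47} | ∅ |
| $F_3$ | 14, 21, 39 | 5 | {5,7,13,19,31} | ∅ |
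| ${}^2F_4(2)'$ | 10 | 3 | {3,5,13} | ∅ |

## 2. Preliminaries on groups of Lie type

Let $G$ be a simple group of Lie type with field parameter $q$ and characteristic $p$. We identify signs with $\pm1$; the sign $\varepsilon=-$ marks the twisted groups among $A^\varepsilon_{n-1}(q)$, $D_n^\varepsilon(q)$, $E_6^\varepsilon(q)$. Put
$$Q=\varepsilon q\ \text{ for } A^\varepsilon_{n-1}(q)\text{ and }E_6^\varepsilon(q),\qquad Q=q\ \text{ otherwise.}$$
Let $R_i$ be the set of odd primes modulo which $Q$ has order $i$. For odd $q$ we also put $2$ in $R_1$ if $Q\equiv1\pmod4$, and in $R_2$ otherwise. We write $r_i$ for any element of $R_i$, and
$$K_0=\pi(SL_2(q))=\{p\}\cup R_1\cup R_2 .$$
The set of prime divisors of an integer $m$ is $\pi(m)$, its $s$-part is $m_s$, and $\Phi_i$ is the $i$th cyclotomic polynomial.

By Zsigmondy's theorem [7], a set $R_i$ with $i\ge3$ is empty only for $(Q,i)=(2,6)$ and $(-2,3)$. We also use two elementary facts. An odd prime $r\in R_i$ divides $\Phi_j(Q)$ exactly when $j=ir^k$ for some $k\ge0$. If $s$ is a prime with $(Q-1)_s>2$, then $(Q^n-1)_s=n_s(Q-1)_s$.

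We begin with the classical groups $A^\varepsilon_{n-1}(q)$ $(n\ge3)$, $B_n(q)$, $C_n(q)$ $(n\ge2)$ and $D_n^\varepsilon(q)$ $(n\ge4)$. For $B_n(q)$ we may assume that $q$ is odd and $n\ge3$, since otherwise $B_n(q)\cong C_n(q)$. Put $\eta(i)=i$ and $\delta_i=+$ for odd $i$, and $\eta(i)=i/2$ and $\delta_i=-$ for even $i$. Call $i$ *large* if $\varnothing\ne R_i\subseteq\pi(G)$ and
$$i>n/2\ \text{ in type }A,\qquad \eta(i)>n/2\ \text{ in types }B,C,D.$$
Let $d$ be $(n,Q-1)$ in type $A$, $(2,q-1)$ in types $B,C$, and $(4,q^n-\varepsilon)$ in type $D$.

**Lemma 2.1.** *Let $i$ be large and let $r\in R_i$ be odd. The centralizer in $G$ of any element of order $r$ has order*
$$c_i=\frac{|Q^i-1|\cdot|GL^\varepsilon_{n-i}(q)|}{d\,|Q-1|}\ \text{ in type }A,\qquad c_i=\frac{(q^{\eta(i)}-\delta_i)\,h_{n-\eta(i)}}{d}\ \text{ otherwise.}$$
*Here $h_0=1$, and for $u\ge1$*
$$h_u=q^{u^2}\prod_{j=1}^{u}(q^{2j}-1)\ \text{ in types }B,C,\qquad h_u=q^{u(u-1)}(q^u-\varepsilon\delta_i)\prod_{j=1}^{u-1}(q^{2j}-1)\ \text{ in type }D.$$
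*In particular, the neighbours of $r$ are the other prime divisors of $c_i$.*

*Proof.* This is the usual eigenvalue computation; compare [8, Chapter 3]. Write $G=H/Z$, where $H$ is $SL^\varepsilon(V)$, $Sp(V)$ or $\Omega(V)$. Since $r\nmid|Z|$, our element lifts to $x\in H$ of order $r$, and its centralizer is $C_H(x)/Z$.

The multiset of eigenvalues of $x$ is invariant under $\lambda\mapsto\lambda^Q$, and in types $B,C,D$ also under inversion. The orbit of an eigenvalue $\lambda\ne1$ has length $i$ in type $A$ and $2\eta(i)$ otherwise, which exceeds $\frac12\dim V$. So the eigenvalues other than $1$ are simple and form one orbit.

Put $V_0=C_V(x)$. The centralizer of $x$ in the full linear or isometry group $I(V)$ is then $T\times I(V_0)$. Here $T$ is a cyclic maximal torus of $I([V,x])$, of order $|Q^i-1|$ in type $A$ and $q^{\eta(i)}-\delta_i$ otherwise. In the orthogonal case $[V,x]$ has sign $\delta_i$.

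In type $A$ the determinant maps $T$ onto the group of order $|Q-1|$. In types $A$ and $C$ we have $|Z|=d$. In the orthogonal case with $q$ odd, $T$ is a maximal torus of $SO([V,x])$ and so does not lie in $\Omega([V,x])$. Hence $|C_H(x)|=|T||SO(V_0)|/2$, while $|Z|=d/2$. In the orthogonal case with $q$ even, $|T|$ is odd, $C_H(x)=T\times\Omega(V_0)$, and $|Z|=d=1$. This gives the formulas. ∎

The formulas yield the following rules for large $i$.

**(A)** In type $A$, a prime of $R_k$ not dividing $Q-1$ divides $c_i$ if and only if $k+i\le n$ or $k\mid i$. The primes of $K_0$ divide $c_i$ whenever $i\le n-2$.

**(B)** In types $B,C,D$, an odd prime of $R_k$ divides $c_i$ if and only if one of the following holds:

- $\eta(k)+\eta(i)<n$;
- $\eta(k)+\eta(i)=n$ and, in type $D$, $\delta_k\delta_i=\varepsilon$;
- $i/k$ is an odd integer.

For $i\ne k$ the last condition forces $\eta(i)\ge3\eta(k)$. The primes of $K_0$ divide $c_i$ whenever $\eta(i)\le n-2$, and in types $B,C$ also when $\eta(i)=n-1$.

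**Lemma 2.2.** *Let $G$ be classical, with $n\ge4$ in type $A$. The sets $R_i$ with $i$ large are the blocks of a splitting of $GK(G)$. A prime of $K$ is joined to $R_i$ if it divides $c_i$, and has no neighbours in $R_i$ otherwise.*

*Proof.* Large indices are at least $3$. So Lemma 2.1 and the rules give everything except that the set $K$ of remaining primes is a clique.

Put $a=[n/2]$. Then $K=\pi(SL_a^\varepsilon(q))$ in type $A$, and $K=\pi(Sp_{2a}(q))$ otherwise. Given distinct $r,s\in K$, we need commuting nonscalar elements of orders $r$ and $s$ in $H$. In types $A$ and $C$, take them in the two factors of $SL_a^\varepsilon(q)\times SL_a^\varepsilon(q)$ or $Sp_{2a}(q)\times Sp_{2a}(q)$.

In the orthogonal case assume $r\ne p$. Write $V=V_1\perp V_2$ with $\dim V_1=2a$, choosing the sign of $V_1$ so that $r$ divides $|\Omega(V_1)|$. If $\dim V_2>2a$, then $s$ divides $|\Omega(V_2)|$ and we are done.

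Otherwise $G=D^\varepsilon_{2a}(q)$. A prime of $K$ now divides both numbers $|\Omega_{2a}^\pm(q)|$ unless it lies in some $R_k$ with $\eta(k)=a$. So the same construction works unless $r\in R_k$ and $s\in R_l$ with $\eta(k)=\eta(l)=a$. In that case $rs$ is odd. If $k=l$, use a cyclic torus of order $q^a-\delta_k$. If $k\ne l$, use $\Omega^+_{2a}(q)\times\Omega^-_{2a}(q)$ for $\varepsilon=-$, and a cyclic subgroup of order $q^n-1$ in $GL_n(q)\le O^+_{2n}(q)$ for $\varepsilon=+$. ∎

Now let $G$ be exceptional. Let $W$ be the Weyl group of the corresponding algebraic group, acting on Euclidean space of dimension $\ell$, the rank. For ${}^3D_4(q)$ and the Suzuki and Ree groups put $W^*=W\varphi$, where $\varphi$ is the isometry defined by the symmetry of the diagram. Otherwise put $W^*=W$. Let $\chi_w$ be the characteristic polynomial of $w$. We use three standard results.

**(F1)** In the universal version of $G$, whose centre has order at most $3$, every $p'$-element lies in a maximal torus. Maximal tori are abelian, and their orders are exactly the numbers $|\chi_w(Q)|$ with $w\in W^*$. For Suzuki and Ree groups, $Q$ is replaced by $\sqrt q$. See [9, Chapter 3].

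**(F2)** The centralizer of an element of order $p$ lies in a proper parabolic subgroup (Borel–Tits; see [10, Theorem 3.1.3]).

**(F3)** Every $w\in W$ is a product of reflections whose roots form a basis of the image of $1-w$ [11, Lemmas 2 and 3].

The determinant identity behind part (a) of the next lemma is known; see, for instance, [5, Section 5].

**Lemma 2.3.** *(a) If $w\in W(E_\ell)$, then $\chi_w(1)=(9-\ell)m^2$ for an integer $m$.*

*(b) In $W(E_8)$, no $\chi_w$ equals $\Phi_i\Phi_j$ with distinct $i,j\in\{5,8,10,12\}$.*

*(c) In $W(E_7)$, no $\chi_w$ is divisible by $\Phi_4\Phi_j$ with $j\in\{5,10,12\}$.*

*(d) In $W(E_6)$, if $\Phi_i\Phi_j$ divides $\chi_w$ for distinct $i,j\in\{3,4,5,6,8,9,12\}$, then $\{i,j\}$ is $\{3,6\}$, $\{3,12\}$ or $\{4,6\}$.*

*(e) In $W(F_4)$, no $\chi_w$ equals $\Phi_i\Phi_j$ with distinct $i,j\in\{3,4,6\}$.*

*Proof.* (a) Suppose $\chi_w(1)\ne0$. By (F3), $w=s_1\cdots s_\ell$ for reflections in independent roots $\alpha_1,\dots,\alpha_\ell$, normalized by $(\alpha_j,\alpha_j)=2$. Telescoping gives
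$$(1-w)v=\sum_j(v,\alpha_j)\,s_1\cdots s_{j-1}\alpha_j .$$
The vector $s_1\cdots s_{j-1}\alpha_j$ is $\alpha_j$ plus a combination of $\alpha_1,\dots,\alpha_{j-1}$. Hence $\det(1-w)$ is the Gram determinant of the $\alpha_j$. This equals $9-\ell$, the determinant of the root lattice, times the square of the index of the sublattice they span.

We use the values
$$\Phi_3(1)=3,\quad \Phi_4(1)=\Phi_8(1)=2,\quad \Phi_5(1)=5,\quad \Phi_6(1)=\Phi_{10}(1)=\Phi_{12}(1)=1 .$$
In types $E_8,E_7,F_4$ we have $-1\in W$. Replacing $w$ by $-w$ interchanges $\Phi_1$ with $\Phi_2$, $\Phi_3$ with $\Phi_6$, and $\Phi_5$ with $\Phi_{10}$, and preserves $\Phi_4,\Phi_8,\Phi_{12}$.

(b) Changing the sign of $w$, we may assume that $\{i,j\}\neq\{10,12\}$. Then $\chi_w(1)\in\{2,5,10\}$, contrary to (a).

(c) We may likewise assume that $\chi_w=\Phi_2\Phi_4\Phi_j$. Then $\chi_w(1)\in\{4,20\}$, contrary to (a).

(d) If $\Phi_i\Phi_j$ has degree $6$, then (a) leaves only $\{3,12\}$. It remains to exclude $\chi_w=\Phi_3\Phi_4g$ with $g$ quadratic. By (a), $g$ is neither $\Phi_3$ nor $\Phi_6$, so its zeros are fourth roots of unity. Thus $w^4$ is a rotation of order $3$ of a plane $U$ and fixes $U^\perp$ pointwise. By (F3), $U$ contains a subsystem $A_2$. The roots of $E_6$ orthogonal to it form $A_2+A_2$. The element $w^3$ has order $4$ and fixes $U$ pointwise. By (F3) it lies in $W(A_2+A_2)=\mathrm{Sym}_3\times \mathrm{Sym}_3$, which has no element of order $4$.

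(e) Otherwise $w$ acts as a rotation of order $3$ or $6$ on a plane $U$, and $w^3$ or $-w^6$ acts as $-1$ on $U$ and as $1$ on $U^\perp$. By (F3), $U$ contains two orthogonal roots. Rotating one of them by $w$ produces two root lines at an angle of $30^\circ$. This does not occur in $F_4$. ∎

**Lemma 2.4.** *Let $G$ be exceptional, but not a Suzuki or Ree group. Let $r\in R_i$ with $i\ge3$, and suppose $i\ne4$ if $G=E_8(q)$. Then $r$ divides $\chi_w(Q)$ if and only if $\Phi_i$ divides $\chi_w$.*

*Proof.* If $r$ divides $\chi_w(Q)$ but $\Phi_i\nmid\chi_w$, then $\Phi_{ir^k}$ divides $\chi_w$ for some $k\ge1$. So $(r-1)\deg\Phi_i\le\ell\le8$. As $i\mid r-1$, this forces $r=5$, $i=4$, $\ell=8$. The converse is clear. ∎

For Suzuki and Ree groups, where $q>p$, define numbers $m_1,m_2,\dots$ and sets $S_i$ as follows.

- For ${}^2B_2(q)$ the numbers are $q-1$ and $q\mp\sqrt{2q}+1$, and $S_i=\pi(m_i)$.
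- For ${}^2G_2(q)$ they are $q-1$, $q+1$ and $q\mp\sqrt{3q}+1$, and $S_i=\pi(m_i)\setminus\{2\}$.
- For ${}^2F_4(q)$ they are $q-1$, $q+1$, $q^2+1$, $q^2-q+1$ and $q^2+q+1\mp(q+1)\sqrt{2q}$, and $S_i=\pi(m_i)\setminus\{3\}$.

In each list the last two numbers are coprime, with product $\Phi_4(q)$, $\Phi_6(q)$, $\Phi_{12}(q)$ respectively. It follows that the $S_i$ are disjoint. By Zsigmondy's theorem for the base $p$, they are nonempty except for $S_2$ in ${}^2F_4(8)$. We write $s_i$ for any element of $S_i$.

**Lemma 2.5.** *In ${}^2B_2(q)$ and ${}^2G_2(q)$, the order of a maximal torus is one of the $m_i$. In ${}^2F_4(q)$ it is $m_4$, $m_5$, $m_6$, or a product of two, possibly equal, numbers among $q\pm1$ and $q\pm\sqrt{2q}+1$. The products $(q+1)(q\pm\sqrt{2q}+1)$ do not occur.*

*Proof.* For $w\in W^*$ the map $\sqrt q\,w$ preserves the root lattice. So $\chi_w$ has coefficients in $\mathbb Q(\sqrt p)$, and $1$ and $-1$ are zeros of equal multiplicity. By [12, Theorem 6.2], $\chi_w$ divides the polynomial that gives $|G|_{p'}$ at $x=\sqrt q$. For the three types this is
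$$(x^2-1)(x^4+1),\qquad(x^2-1)(x^6+1),\qquad(x^2-1)(x^6+1)(x^8-1)(x^{12}+1).$$
Its nonlinear irreducible factors over $\mathbb Q(\sqrt p)$ are $x^2\pm\sqrt p\,x+1$, together with $x^2+1$ for Ree groups, and with $x^4-x^2+1$ and the two quartic factors of $\Phi_{24}$ for ${}^2F_4(q)$. Now (F1) gives all but the last assertion.

Suppose $\chi_w=(x^2+1)(x^2\pm\sqrt2x+1)$, and let $U$ be the plane on which $w$ has order $8$. The element $w^4\in W$ is $-1$ on $U$ and $1$ on $U^\perp$, so $U$ contains a root by (F3). Rotating its line by $w$, we find a subsystem $B_2$ in $U$. The roots of $F_4$ in $U^\perp$ then also form $B_2$. There $w$ is a quarter turn, which takes long roots to long roots. But $w$ interchanges the lines of long and short roots, a contradiction. ∎

## 3. Cocliques in groups of Lie type

In type $A$, let $\Sigma$ consist of $p$ and all primes $s$ with $(Q-1)_s=n_s>2$.

**Proposition 3.1.** *The Theorem holds for $G=A_{n-1}^\varepsilon(q)$, $n\ge4$, with the data in Table 2.*

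*Proof.* We use Lemma 2.2 and rule (A). First we show that $\Sigma$ is the set of prime divisors of $p(Q-1)$ that divide neither
$$c_{n-1}=\frac{|Q^{n-1}-1|}{d}\quad\text{nor}\quad c_n=\frac{|Q^n-1|}{d\,|Q-1|}.$$
For $p$ this is clear. A prime $s\mid Q-1$ fails to divide $c_{n-1}$ exactly when $(Q-1)_s\le n_s$. If $(Q-1)_s>2$, it fails to divide $c_n$ exactly when $n_s\le(Q-1)_s$. If $(Q-1)_s=2$ and $n$ is even, then $c_n$ is even because $4\mid Q+1$. This proves the claim.

**Case 1.** All $R_i$ with $n/2<i\le n$ are nonempty, so there are $[(n+1)/2]$ blocks.

Let $s\in R_k$ with $k\le n/2$ and $s\nmid Q-1$. If $k<n/2$, then $s$ is heavy: it is joined to $R_{n-k}$ and to $R_i$, where $i$ is the multiple of $k$ in $(n-k,n]$. If $k=n/2$, then $s$ is a substitute for $R_n$.

Now consider the prime divisors of $p(Q-1)$. For $n\ge7$ they are heavy, being joined to $R_{n-2}$ and $R_{n-3}$. For $n=5,6$, those in $\Sigma$ are substitutes for $R_{n-2}$ and the others are heavy. For $n=4$, those in $\Sigma$ are free and the others are joined to a block.

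**Case 2.** One of these $R_i$ is empty. Then $Q=-2$ and $n\le5$, or $Q=2$ and $6\le n\le11$.

If $Q=-2$, then $K=\{2,3\}$ and $2$ is free. The prime $3$ is free for $n=4$, where $c_4=5$. It is joined to $R_4$ for $n=5$, where $c_4=15$.

If $Q=2$, then $Q-1=1$. The indices of the blocks joined to each part of $K$ are as follows.

| $n$ | Blocks | $p$ | $R_2$ | $R_3$ | $R_4$ | $R_5$ |
|---|---|---|---|---|---|---|
| 6 | 4,5 | 4 | 4 | none | | |
| 7 | 4,5,7 | 4,5 | 4,5 | 4 | | |
| 8 | 5,7,8 | 5 | 5,8 | 5 | 8 | |
| 9 | 5,7,8,9 | 5,7 | 5,7,8 | 5,9 | 5,8 | |
| 10 | 7,8,9,10 | 7,8 | 7,8,10 | 7,9 | 8 | 10 |
| 11 | 7,8,9,10,11 | 7,8,9 | 7,8,9,10 | 7,8,9 | 7,8 | 10 |

In both cases Lemma 1.1 completes the proof. ∎

**Proposition 3.2.** *The Theorem holds for $B_n(q)$, $C_n(q)$ and $D_n^\varepsilon(q)$, with the data in Table 3.*

*Proof.* We use Lemma 2.2 and rule (B). Put $a=[n/2]$ and $b=a+1$. Each odd value of $\eta$ comes from two indices, of opposite signs $\delta$. Each even value comes from one index, of sign $-$. So there are $2(n-a)-[b/2]$ indices with $n/2<\eta(i)\le n$. All are large, except $i=2n$ in $D_n(q)$, $i=n$ in ${}^2D_n(q)$, and $i=6$ for $q=2$. This gives the number of blocks.

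**Case 1.** Let $n\ge6$ be even.

The primes of $R_k$ with $\eta(k)=a$ are free, and such primes exist. The set $K_0$ and the sets $R_k$ with $\eta(k)\le a-2$ are joined to $R_{2b}$.

Let $\eta(k)=a-1$. If $b$ is odd, then $R_k$ is joined to at least one of $R_b$ and $R_{2b}$. If $b$ is even, then $k=n-2$ and $\delta_k\delta_{2b}=+$, so $R_k$ is joined to $R_{2b}$ unless $G={}^2D_n(q)$. In this last case only the third condition of (B) can hold, and it requires $3(a-1)\le n$. Thus $R_{n-2}$ is joined to $R_{12}$ for $n=6$, and its primes are free for $n\ge10$.

**Case 2.** Let $n\ge5$ be odd and $(n,q)\ne(5,2)$.

The primes of $K_0$ and of the sets $R_k$ with $\eta(k)<a$ are heavy. Indeed, for odd $b$ they are joined to $R_b$ and $R_{2b}$. For even $b$ they are joined to $R_{2b}$ and to at least one of $R_{b+1}$, $R_{2b+2}$.

Let $\eta(k)=a$. As $3a>n$, the set $R_k$ is joined precisely to the blocks $R_i$ with $\eta(i)=b$ and, in type $D$, $\delta_k\delta_i=\varepsilon$. Explicitly:

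| | $n\equiv1\pmod4$ | $n\equiv3\pmod4$ |
|---|---|---|
| $B_n$, $C_n$ | $r_{2a}$ is heavy | $r_a$ and $r_{2a}$ are substitutes for $R_{2b}$ |
| $D_n$ | $r_{2a}$ is a substitute for $R_{2b}$ | $r_a$ is free; $r_{2a}$ is a substitute for $R_{2b}$ |
| ${}^2D_n$ | $r_{2a}$ is a substitute for $R_b$ | $r_{2a}$ is free; $r_a$ is a substitute for $R_{2b}$ |

All these primes exist, except $r_{2a}=r_6$ for $(n,q)=(7,2)$.

**Case 3.** Let $n\le4$ or $(n,q)=(5,2)$.

- For $n=2$ the only block is $R_4$. As $c_4=(q^2+1)/d$, all primes of $K=K_0$ are free.
- For $n=3$ and for $D_4(q)$ we have $\pi(c_3)=R_1\cup R_3$ and $\pi(c_6)=R_2\cup R_6$. For $n=3$, the clique $K=K_0$ is joined to the block $R_4$. So $p$ is a substitute for $R_4$, as is $r_2$ when $q=2$, and the other primes are heavy. For $D_4(q)$, the free primes are $p$, the primes of $R_4$, and $r_2$ when $q=2$.
- For the other groups with $n=4$, the primes of $R_4$ are free and $R_1\cup R_2$ is joined to $R_3$. The prime $p$ is joined to $R_3$ in types $B,C$ and is free in ${}^2D_4(q)$.
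- For $(n,q)=(5,2)$ we have $K=\{2,3,5\}$, and $2,3$ are joined to $R_3$. The prime $5=r_4$ is free in $D_5(2)$ and is a substitute for $R_3$ otherwise. In $C_5(2)$ both $2$ and $3$ are also joined to $R_8$. In ${}^2D_5(2)$ the other blocks have $c_8=17$ and $c_{10}=33$, so $3$ is heavy and $2$ is a substitute for $R_3$.

In each case Lemma 1.1 gives Table 3. ∎

**Proposition 3.3.** *The Theorem holds for exceptional groups of Lie type, with the data in Table 4.*

*Proof.* First suppose that $G$ is not a Suzuki or Ree group. The subgroup $SL_2(q)$ attached to the highest root commutes with the subsystem subgroup $Y$ attached to the roots orthogonal to it. Hence $K_0$ is joined to $\pi(Y)$. The type of $Y$ is read from the extended Dynkin diagram. We claim that the following are splittings, once empty sets are discarded.

| $G$ | $Y$ | $K$ | Indices of blocks $R_i$ |
|---|---|---|---|
| $G_2(q)$ | $A_1(q)$ | $K_0$ | 3, 6 |
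| ${}^3D_4(q)$ | $A_1(q^3)$ | $K_0$ | 3, 6, 12 |
| $F_4(q)$ | $C_3(q)$ | $K_0$ | 3, 4, 6, 8, 12 |
| $E_6^\varepsilon(q)$ | $A_5^\varepsilon(q)$ | $K_0\cup R_3\cup R_6$ | 4, 5, 8, 9, 12 |
| $E_7(q)$ | $D_6(q)$ | $K_0\cup R_3\cup R_4\cup R_6$ | 5, 7, 8, 9, 10, 12, 14, 18 |
| $E_8(q)$ | $E_7(q)$ | $K_0\cup R_3\cup R_4\cup R_6$ | those for $E_7$, and 15, 20, 24, 30 |

By the order formulas, these sets partition $\pi(G)$. By (F1) and Lemma 2.4, each block is a clique, and an edge between different blocks $R_i,R_j$ requires $\Phi_i\Phi_j\mid\chi_w$ for some $w\in W^*$. This is excluded by $\deg\chi_w=\ell$ or by Lemma 2.3. For ${}^3D_4(q)$ we use here that $W^*\subseteq W(F_4)$.

Conversely, if $\Phi_i\Phi_j\mid\chi_w$ with $i,j\ge3$, then $R_i\cup R_j$ is a clique. We need the following pairs $\{i,j\}$.

- In $W(E_6)$, Coxeter elements of $A_5$ and $E_6$ give $\{3,6\}$ and $\{3,12\}$. The signed permutation in $W(D_5)$ with polynomial $(x^2+1)(x^3+1)$ gives $\{4,6\}$.
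- In $W(E_7)$ we have these pairs, and Coxeter elements of $A_2+A_4$ and $A_7$ give $\{3,5\}$ and $\{4,8\}$. Changing signs gives $\{3,4\}$, $\{6,10\}$ and $\{6,12\}$.
- In $W(E_8)$ we have all these pairs, and a Coxeter element of $A_3+A_4$ gives $\{4,5\}$.

Together with $K\subseteq\pi(Y)$, this shows that $K$ is a clique and proves the claim.

Except in $G_2(q)$ and ${}^3D_4(2)$, the set $\pi(Y)$ contains two blocks, so the primes of $K_0$ are heavy. For the other primes of $K$ we use the pairs above and Lemma 2.3(c),(d). In $E_6^\varepsilon(q)$, $r_3$ is a substitute for $R_{12}$ and $r_6$ is a substitute for $R_4$. In $E_7(q)$, $r_3$ and $r_6$ are heavy and $r_4$ is a substitute for $R_8$. In $E_8(q)$ all three are heavy.

In $G_2(q)$ the proper parabolic subgroups are $K_0$-groups, so $p$ is free by (F2). A maximal torus whose order involves a block has order $q^2\pm q+1$. So all other primes of $K_0$ are free, except $3$ when $p\ne3$. That prime divides one of $q^2\pm q+1$ and is joined to the corresponding block.

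In ${}^3D_4(2)$, the prime $13=r_{12}$ occurs only in maximal tori of order $13$, and in no proper parabolic subgroup. So $2$ and $3$ are substitutes for $R_3$.

Now let $G$ be ${}^2B_2(q)$ or ${}^2G_2(q)$. By Lemma 2.5, the $S_i$ are cliques with no edges between them. The proper parabolic subgroups are Borel subgroups, and in these no element of odd prime order other than $p$ centralizes an element of order $p$ [13, 14]. Thus $\{p\}$ and the $S_i$ are the blocks of a splitting. For ${}^2B_2(q)$ we have $K=\varnothing$. For ${}^2G_2(q)$ we have $K=\{2\}$, and $2$ is heavy because $m_1$ and $m_2$ are even.

Finally let $G={}^2F_4(q)$ and $K=\{2,3\}\cup S_1$. By [15], $G$ contains ${}^2B_2(q)\times{}^2B_2(q)$ and $Sp_4(q)\ge SL_2(q)\times SL_2(q)$. Hence $\{2\}\cup S_1\cup S_3$ and $K\cup S_2$ are cliques.

By Lemma 2.5, the sets $\{3\}\cup S_4$, $S_5$, $S_6$ are cliques, and there are no further edges between odd primes. The Levi factors of the maximal parabolic subgroups are direct products of a cyclic group of order $q-1$ with $SL_2(q)$ or ${}^2B_2(q)$. So by (F2), $2$ has no neighbours in $S_4\cup S_5\cup S_6$.

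The nonempty sets among $S_2,\dots,S_6$ are therefore blocks. For $q>8$ every prime of $K$ is heavy. For $q=8$, the primes $2$ and $s_1$ are substitutes for $S_3$, and $3$ is a substitute for $S_4$.

In every case Lemma 1.1 gives Table 4. ∎

**Proposition 3.4.** *The Theorem holds for $A_1(q)$ and $A_2^\varepsilon(q)$, with the data in Table 2.*

*Proof.* The element orders of $A_1(q)$ are the divisors of $p$ and of $(q\pm1)/(2,q-1)$. So its graph is the disjoint union of the cliques $\{p\}$, $R_1$, $R_2$, which are nonempty as $q>3$.

For $A_2^\varepsilon(q)$ put $K=\pi((Q-1)/d)$ and $R_2'=R_2\setminus\{2\}$. The sets $K,\Sigma,R_2',R_3$ partition $\pi(G)$. In Lemma 2.1 we have $\pi(c_3)=R_3$ and $\pi(c_2)=K\cup R_2'$.

A semisimple element commutes with an element of order $p$ exactly when it is the image of a matrix with eigenvalues $\lambda,\lambda,\lambda^{-2}$, where $\lambda^{Q-1}=1$. Its order is that of $\lambda^3$. Hence $K$ is the set of neighbours of $p$. The matrices $\mathrm{diag}(\lambda,\lambda^{-1},1)$ show that $\pi(Q-1)$ is a clique.

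So we have a splitting whose blocks are $R_3$, the one-element subsets of $\Sigma$, and $R_2'$ if it is nonempty. The clique $K$ is joined to every block except $R_3$, where it has no neighbours. If there are at least three blocks, its primes are heavy. Otherwise they are substitutes for $\{p\}$. ∎

By the classification of finite simple groups, Propositions 1.2, 1.3 and 3.1–3.4 prove the Theorem.

In Tables 2–4, the symbols $r_i$, $s_i$ and $\sigma$ range independently over $R_i$, $S_i$ and $\Sigma$. An entry of $\Theta'(G)$ involving a nonexistent prime is omitted. Rows for specific $n$ take precedence over general rows.

**Table 2. The groups $A^\varepsilon_{n-1}(q)$, with $Q=\varepsilon q$**

| Conditions | $t(G)$ | $\Theta(G)$ | $\Theta'(G)$ |
|---|---|---|---|
| $n=2$ | 3 | $\{p,r_1,r_2\}$ | ∅ |
| $n=3$, $(Q-1)_3=3$, $q+\varepsilon\ne2^k$ | 4 | $\{p,3,r_2\ne2,r_3\}$ | ∅ |
| $n=3$, $(Q-1)_3=3$, $q+\varepsilon=2^k$ | 3 | $\{p,3,r_3\}$ | ∅ |
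| $n=3$, $(Q-1)_3\ne3$, $q+\varepsilon\ne2^k$ | 3 | $\{p,r_2\ne2,r_3\}$ | ∅ |
| $n=3$, $(Q-1)_3\ne3$, $q+\varepsilon=2^k$ | 2 | $r_3$ | $p,\ r_1,\ 2$ |
| $n=4$, $(Q-1)_2\ne4$, $Q\ne-2$ | 3 | $\{p,r_3,r_4\}$ | ∅ |
| $n=4$, $(Q-1)_2=4$ | 3 | $\{r_3,r_4\}$ | $p,\ 2$ |
| $n=4$, $Q=-2$ | 2 | $r_4$ | $2,\ 3$ |
| $n=5$, $Q\ne-2$ | 3 | $\{r_4,r_5\}$ | $\sigma,\ r_3$ |
| $n=5$, $Q=-2$ | 3 | $\{2,r_4,r_5\}$ | ∅ |
| $n=6$, $q>2$ | 3 | $r_5$ | $\{\sigma,r_6\},\{r_3,r_4\},\{r_4,r_6\}$ |
| $n=6$, $Q=-2$ | 3 | $\{r_5,r_6\}$ | $2,\ 3,\ r_4$ |
| $n=6$, $Q=2$ | 3 | $\{r_3,r_4,r_5\}$ | ∅ |
| $n=7$, $Q=2$ | 3 | $\{r_5,r_7\}$ | $r_3,\ r_4$ |
| $n=8$, $Q=2$ | 3 | $r_7$ | $\{2,r_8\},\{r_3,r_8\},\{r_5,r_8\},\{r_4,r_5\}$ |
| $n=9$, $Q=2$ | 4 | $\{r_5,r_7,r_8,r_9\}$ | ∅ |
| $n=10$, $Q=2$ | 4 | $\{r_7,r_9\}$ | $\{r_4,r_{10}\},\{r_8,r_{10}\},\{r_5,r_8\}$ |
| $n=11$, $Q=2$ | 5 | $\{r_7,r_8,r_9,r_{11}\}$ | $r_5,\ r_{10}$ |
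| $n=12$, $Q=2$ | 6 | $\{r_7,r_8,\dots,r_{12}\}$ | ∅ |
| $n\ge7$ odd | $(n+1)/2$ | $\{r_i: n/2<i\le n\}$ | ∅ |
| $n\ge8$ even | $n/2$ | $\{r_i: n/2<i<n\}$ | $r_{n/2},\ r_n$ |

In Table 3 congruences are modulo $4$, and $\Lambda=\{r_i: n/2<\eta(i)\le n\}$, where $i\ne2n$ for $D_n(q)$ and $i\ne n$ for ${}^2D_n(q)$.

**Table 3. Symplectic and orthogonal groups**

| $G$ | Conditions | $t(G)$ | $\Theta(G)$ | $\Theta'(G)$ |
|---|---|---|---|---|
| $B_n(q)$, $C_n(q)$ | $n=2$ | 2 | $r_4$ | $p,\ r_1,\ r_2$ |
| | $n=3$, $q>2$ | 3 | $\{r_3,r_6\}$ | $p,\ r_4$ |
| | $n=3$, $q=2$ | 2 | $r_3$ | $p,\ r_2,\ r_4$ |
| | $n=4$, $q=2$ | 3 | $\{r_3,r_4,r_8\}$ | ∅ |
| | $n=5$, $q=2$ | 4 | $\{r_5,r_8,r_{10}\}$ | $r_3,\ r_4$ |
| | $n=6$, $q=2$ | 5 | $\{r_3,r_5,r_8,r_{10},r_{12}\}$ | ∅ |
| | $n\equiv0$ | $(3n+4)/4$ | $\Lambda\cup\{r_n\}$ | ∅ |
| | $n\equiv1$ | $(3n+5)/4$ | $\Lambda$ | ∅ |
| | $n\equiv2$ | $(3n+2)/4$ | $\Lambda$ | $r_{n/2},\ r_n$ |
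| | $n\equiv3$ | $(3n+3)/4$ | $\Lambda\setminus\{r_{n+1}\}$ | $r_{(n-1)/2},\ r_{n-1},\ r_{n+1}$ |
| $D_n(q)$ | $n=4$, $q>2$ | 3 | $\{r_3,r_6\}$ | $p,\ r_4$ |
| | $n=4$, $q=2$ | 2 | $r_3$ | $p,\ r_2,\ r_4$ |
| | $n=5$, $q=2$ | 4 | $\{r_3,r_4,r_5,r_8\}$ | ∅ |
| | $n=6$, $q=2$ | 4 | $\{r_3,r_5,r_8,r_{10}\}$ | ∅ |
| | $n\equiv0$ | $3n/4$ | $\Lambda\cup\{r_n\}$ | ∅ |
| | $n\equiv1$ | $(3n+1)/4$ | $\Lambda\setminus\{r_{n+1}\}$ | $r_{n-1},\ r_{n+1}$ |
| | $n\equiv2$ | $(3n-2)/4$ | $\Lambda$ | $r_{n/2},\ r_n$ |
| | $n\equiv3$ | $(3n+3)/4$ | $\Lambda\cup\{r_{(n-1)/2}\}$ | ∅ |
| ${}^2D_n(q)$ | $n=4$, $q>2$ | 4 | $\{r_3,r_6,r_8\}$ | $p,\ r_4$ |
| | $n=4$, $q=2$ | 3 | $\{r_3,r_8\}$ | $p,\ r_4$ |
| | $n=5$, $q=2$ | 3 | $\{r_8,r_{10}\}$ | $p,\ r_3,\ r_4$ |
| | $n=6$, $q>2$ | 5 | $\{r_5,r_8,r_{10},r_{12}\}$ | $r_3,\ r_6$ |
| | $n=6$, $q=2$ | 5 | $\{r_3,r_5,r_8,r_{10},r_{12}\}$ | ∅ |
| | $n=7$, $q=2$ | 5 | $\{r_5,r_{10},r_{12},r_{14}\}$ | $r_3,\ r_8$ |
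| | $n\equiv0$ | $(3n+4)/4$ | $\Lambda\cup\{r_n\}$ | ∅ |
| | $n\equiv1$ | $(3n+1)/4$ | $\Lambda\setminus\{r_{(n+1)/2}\}$ | $r_{(n+1)/2},\ r_{n-1}$ |
| | $n\equiv2$ | $(3n+2)/4$ | $\Lambda$ | $r_{n/2},\ r_{n-2},\ r_n$ |
| | $n\equiv3$ | $(3n+3)/4$ | $\Lambda\cup\{r_{n-1}\}$ | ∅ |

**Table 4. Exceptional groups**

| $G$ | $t(G)$ | $\Theta(G)$ | $\Theta'(G)$ |
|---|---|---|---|
| $G_2(q)$, $q>2$ | 3 | $\{r_3,r_6\}$ | $p,\ r_1\ne3,\ r_2\ne3$ |
| ${}^3D_4(q)$, $q>2$ | 3 | $\{r_3,r_6,r_{12}\}$ | ∅ |
| ${}^3D_4(2)$ | 2 | $r_{12}$ | $p,\ r_2,\ r_3$ |
| $F_4(q)$, $q>2$ | 5 | $\{r_3,r_4,r_6,r_8,r_{12}\}$ | ∅ |
| $F_4(2)$ | 4 | $\{r_3,r_4,r_8,r_{12}\}$ | ∅ |
| $E_6^\varepsilon(q)$, $q>2$ | 5 | $\{r_5,r_8,r_9\}$ | $\{r_3,r_4\},\{r_4,r_{12}\},\{r_6,r_{12}\}$ |
| $E_6(2)$ | 5 | $\{r_4,r_5,r_8,r_9\}$ | $r_3,\ r_{12}$ |
| ${}^2E_6(2)$ | 5 | $\{r_5,r_8,r_9,r_{12}\}$ | $r_4,\ r_6$ |
| $E_7(q)$ | 8 | $\{r_5,r_7,r_9,r_{10},r_{12},r_{14},r_{18}\}$ | $r_4,\ r_8$ |
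| $E_8(q)$ | 12 | $\{r_5,r_7,r_8,r_9,r_{10},r_{12},r_{14},r_{15},r_{18},r_{20},r_{24},r_{30}\}$ | ∅ |
| ${}^2B_2(q)$, $q>2$ | 4 | $\{2,s_1,s_2,s_3\}$ | ∅ |
| ${}^2G_2(q)$, $q>3$ | 5 | $\{3,s_1,s_2,s_3,s_4\}$ | ∅ |
| ${}^2F_4(q)$, $q>8$ | 5 | $\{s_2,s_3,s_4,s_5,s_6\}$ | ∅ |
| ${}^2F_4(8)$ | 4 | $\{s_5,s_6\}$ | $\{3,s_3\},\{2,s_4\},\{s_1,s_4\},\{s_3,s_4\}$ |

## 4. Appendix

We compare our tables with those in the arXiv version of [2]. For unitary groups and ${}^2E_6(q)$ our indices refer to $-q$. So our $r_i$ is written there as $r_{2i}$ for odd $i$, as $r_{i/2}$ for $i\equiv2\pmod4$, and as $r_i$ for $4\mid i$. After this translation the tables agree, with two exceptions. Neither affects $t(G)$.

1. For $M_{23}$, the set $\{5,7\}$ must be added to $\Theta'(G)$, since the group has no element of order $35$. The coclique $\{5,7,11,23\}$ also appears in [3, Table 1].

2. For ${}^2D_6(q)$, the set $\{r_4\}$ must be removed from $\Theta'(G)$. The group has a torus of order $(q^6+1)/(2,q-1)$, so $r_4$ is adjacent to $r_{12}$. For $q=2$ this leaves the single coclique $\{7,11,13,17,31\}$.
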